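# Explosive synchronization of Hodgkin–Huxley neurons with electrical synapses: a proof and the scaling law of the transition

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of spiking Hodgkin–Huxley neurons with electrical synapses have indicated that small-world networks synchronize explosively, while regular lattices do not synchronize at all. We study the full equations, without phase reduction and with random input currents of order one. Every connected network synchronizes once the coupling $g$ is large compared with $1/\lambda_2$, where $\lambda_2$ is the spectral gap. We then consider lattices and small-world networks of coupling range $r$ and rewiring probability $p$, assuming that the single neuron has an attracting limit cycle with a negative master stability function. A stable state with vanishing order parameter survives up to $g=c/(p+r^2)$, and almost every solution synchronizes above $g=C/(p+r^2)$. Synchrony is reached by a jump whose size is bounded below uniformly in the number of neurons. Both kinds of network therefore have an explosive transition with hysteresis, at a coupling of exact order $1/\lambda_2$. The single-neuron assumptions are hypotheses for the Hodgkin–Huxley model, and we prove them for a FitzHugh–Nagumo neuron.

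**Keywords:** synchronization, Hodgkin–Huxley neuron, explosive transition, electrical synapses, small-world networks

## 1. Introduction

A population of oscillators can become ordered gradually or by a sudden jump [1]. The distinction matters in neural tissue, because after a jump a small reduction of the coupling need not restore the earlier state.

Khoshkhou and Montakhab [2] simulated about 500 Hodgkin–Huxley (HH) neurons on several topologies. With electrical synapses they found an explosive transition on Watts–Strogatz (WS) networks, a continuous one on Erdős–Rényi (ER) and scale-free (SF) networks, and none on regular lattices. Explosive transitions have also been reported for map neurons [3], type-I neurons [4] and delayed excitable networks [5]. This evidence rests on simulation or on reduction to phase models.

Rigorous work treats the two ends of the coupling range separately. Strong coupling synchronizes HH-type neurons [6–8]. At weak coupling, rings and small-world networks of phase oscillators carry stable twisted waves [9–11]. In the Kuramoto model of identical oscillators, however, $g$ only rescales time, so increasing it never destroys such a wave.

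Related results concern waves beyond weak coupling. Long waves near a uniform oscillation are classical in reaction–diffusion systems [12]. Ruschel and Giraldo [13] reduced wave stability on symmetric networks to a master stability equation, which they solved numerically. Isele and Schöll [14] found, by simulation and continuation, that pulses on excitable rings fail at a coupling proportional to the squared ring length. They also modelled shortcuts by a mean field.

Our purpose is to connect the two ends of the coupling range. Theorem 1 shows that no connected topology suppresses synchronization. Theorem 2, the main result, proves that lattices and small-world networks have a discontinuous transition with hysteresis. It locates the upper end of the loop, up to constant factors, at
$$g_f\asymp \frac1{p+r^2}\asymp\frac1{\lambda_2}.$$
To our knowledge, neither statement has been proved before for conductance-based neurons on these networks. The main ingredient is a stability proof for waves that is uniform in the coupling strength and allows heterogeneous currents.

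Section 2 defines the model. Section 3 constructs the stable states, Section 4 proves the theorems, and Section 5 discusses their scope.

## 2. Model

A neuron has state $X=(v,y)$, where $v$ is the voltage and $y=(y_1,y_2,y_3)$ are the gates. Its vector field $F$ is [15]
$$\dot v=I-G_{Na}y_1^3y_2(v-V_{Na})-G_Ky_3^4(v-V_K)-G_L(v-V_L),$$
$$\dot y_j=\alpha_j(v)(1-y_j)-\beta_j(v)y_j,$$
with smooth positive rates $\alpha_j,\beta_j$. Let $e=(1,0,0,0)$ and $E=ee^{T}$.

On an undirected graph with adjacency matrix $A$ and degrees $D_i$, put $P_{ij}=A_{ij}/D_i$ and $L=1-P$. The network of [2] with electrical synapses is
$$\dot X_i=F(X_i)+\zeta_ie-gE(LX)_i,\qquad i=1,\dots,N. \tag{1}$$
Neuron $i$ receives the current $I+\zeta_i$. The $\zeta_i$ are independent, with a law $\mu$ of mean zero supported in $[-\Delta,\Delta]$. We take $\Delta\le\Delta_0$ for an arbitrary fixed $\Delta_0$.

Means $\bar X$ and root-mean-square norms $\|X\|$ over the network use the weights $\pi_i=D_i/\sum_jD_j$. Then $L$ is self-adjoint, and $\lambda_2$ is its second smallest eigenvalue.

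As in [2], the phase $\phi_i$ grows linearly by $2\pi$ between spikes. The order parameters are $R=|N^{-1}\sum_j e^{i\phi_j}|$ and the pair average $S$ of $\cos^2((\phi_i-\phi_j)/2)$. They satisfy
$$S=\frac12+\frac{NR^2-1}{2(N-1)}.$$

Let $B=[-V,V]\times[0,1]^3$ with $V$ large. The coupling cannot raise the largest voltage or lower the smallest. Hence $B^N$ is forward invariant and absorbs all solutions with gates in $[0,1]$, and we only consider solutions in $B^N$.

On $B$ the Jacobian $DF$ is bounded, and its gating block is diagonal with entries $-(\alpha_j+\beta_j)$. Young's inequality gives constants $G,\kappa>0$ with
$$\langle DF(X)u,u\rangle\le Gu_v^2-\kappa|u|^2\qquad(X\in B). \tag{2}$$

We use three assumptions on the isolated neuron.

- **(A1)** It has a hyperbolic stable periodic solution $\gamma(\omega_0t)$, with $\gamma$ of period $2\pi$. Its voltage crosses the spike threshold transversally, once upward and once downward per period.
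- **(A2)** Put $J_0=DF(\gamma)$, and let $\Lambda(\sigma)$ be the largest real part of the Floquet exponents of $\dot u=(J_0(\omega_0t)-\sigma E)u$. This is the master stability function [16]. We assume $\Lambda(\sigma)<0$ for $\sigma>0$, and $\Lambda'(0)<0$.
- **(A3)** The neuron has a linearly unstable rest state $X_e$. Every other solution that stays in $B$ for all $t\in\mathbb R$ converges to $\gamma$ as $t\to\infty$.

Assumptions (A1) and (A3) express the accepted numerical picture of the HH neuron at $I=10$ [2,17]. Assumption (A2) says that two identical neurons joined by a gap junction of any strength have a linearly stable in-phase rhythm, nondegenerately so at weak coupling.

For the networks, place the nodes $x_i$ on a regular grid in the unit torus $\mathbb T^d$, with $d=1$ or $2$. Let $K$ be the uniform probability density on $[-r,r]^d$, and put
$$W=(1-p)K+p.$$
Join each pair independently with probability $(2r)^dW(x_i-x_j)$. This is the independent-edge form of the WS construction [10,18], and $p=0$ gives the regular lattice. The mean degree is $z\sim(2r)^dN$. We let $N\to\infty$ at fixed $z/N$, as in the finite-size comparisons of [2].

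Fix any $g_0>0$. The constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the neuron, $d$, $\Delta_0$ and $g_0$. The symbol $o(1)$ refers to $N\to\infty$ with everything else fixed.

## 3. Methods

Throughout this section we assume (A1), (A2) and $r,p\le1/2$.

### 3.1 The continuum equation

Let $\Omega=\mathbb T^d\times\operatorname{supp}\mu$, with measure $dx\,d\mu(\zeta)$. Let $\Pi$ denote the average over $\zeta$, and put $\mathcal Pf=W*\Pi f$. The continuum version of (1) is
$$\partial_tX=F(X)+\zeta e-gE(1-\mathcal P)X. \tag{3}$$
The operator $1-\mathcal P$ is the identity on functions with $\Pi f=0$. On the mode $e^{2\pi ik\cdot x}$ it has eigenvalue $\ell(k)=\int W(x)(1-\cos2\pi k\cdot x)\,dx$. For $k\ne0$,
$$g\ell(k)=a(k)+gp,$$
where
$$a(k):=g(1-p)\int K(x)(1-\cos2\pi k\cdot x)\,dx\asymp g\min(1,r^2|k|^2). \tag{4}$$
Both $\sqrt\ell$ and $\sqrt a$ are even and subadditive, because they are weighted $L^2$ norms of $1-e^{2\pi ik\cdot x}$.

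**Lemma 1.** *With probability tending to one, $\Omega$ can be divided into cells $\Omega_i$ of measure $(1+o(1))/N$, each within distance $o(1)$ of $(x_i,\zeta_i)$, with the following properties. Identify vectors with step functions, and let $P$ act on $L^2(\Omega)$ after averaging over cells.*

*(a) $\|P-\mathcal P\|_{2\to2}=o(1)$, and $\|P\|_{2\to\infty}$ is bounded uniformly in $N$.*

*(b) $\|(P-\mathcal P)f\|_\infty=o(1)$, uniformly for $f$ in compact subsets of $C(\Omega)$.*

*(c) $\pi_i=(1+o(1))/N$, $\ \lambda_2\asymp p+r^2$, and $\max_i|(P\zeta)_i|=o(1)$.*

*Proof.* Up to a null set, divide $\Omega$ into finitely many product boxes of positive measure and diameter at most $h$. By the law of large numbers, the fraction of nodes in each box tends to its measure. Divide each box into equal cells, one for each of its nodes.

By Hoeffding's inequality and a union bound, the number of neighbours of every node in every box differs from its mean by $o(N)$. Letting $h\to0$ slowly gives the cells, the estimate $D_i=(1+o(1))z$, and (b). It also shows that the kernel of $P$ is bounded by $CN/z$, which bounds $\|P\|_{2\to\infty}$.

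Independence gives $\mathbb E\operatorname{tr}(A-\mathbb EA)^4=O(N^3)$, so $\|A-\mathbb EA\|=o(N)$ in probability. The step kernel of $\mathbb EA/z$ converges to $W$ in $L^2$. This proves (a).

Finally, (a), (4) and the variational formula for $\lambda_2$ give $\lambda_2\asymp p+r^2$. The last claim follows from (b), since $\mathcal P\zeta=0$. ∎

### 3.2 Stable waves at arbitrary coupling strength

Write $\partial=d/d\xi$ for $\xi\in\mathbb R/2\pi\mathbb Z$. Let $H^j$ be the Sobolev spaces on this circle, and let $\langle\cdot,\cdot\rangle$ also denote the $\xi$-averaged pairing.

**Lemma 2.** *Let $\sigma\ge g_0$, and let $(\omega,J(\xi))$ be uniformly close enough to $(\omega_0,J_0(\xi))$. Then solutions of $\omega\partial u=(J-\sigma E)u$ decay exponentially, with constants independent of $\sigma$. Consequently, for $\operatorname{Re}s\ge0$, the inverse of $s+\omega\partial-J_0+\sigma E$ is bounded on each $H^j$, uniformly in $s$ and $\sigma$.*

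*Proof.* For $\sigma\ge G$, use (2). For each $\sigma\in[g_0,G]$, some power of the monodromy matrix has norm below $1/2$ by (A2). This is an open condition, so compactness gives uniform constants. Variation of constants bounds the inverse on $L^2$, and differentiating the equation bounds it on $H^j$. ∎

We seek waves of winding number $q\ge0$,
$$X_*(x,\zeta,t)=U(\omega t+2\pi qx_1,\zeta).$$
When $d=2$, we identify $q$ with the wave vector $(q,0)$. Put
$$\varepsilon=g\ell(q),\qquad\varepsilon_*=\varepsilon+\Delta/g.$$

**Proposition 1.** *There is a constant $\theta>0$ with the following property. Suppose that $g\ge g_0$ and $\Delta\le\theta g$, and that either $q=0$ or*
$$q\ge1,\qquad rq\le\theta,\qquad p\le\theta(rq)^2,\qquad g\ell(q)\le\theta. \tag{5}$$
*Then (3) has a wave $X_*$, continuous in $\zeta$ and $g$, with*
$$\sup_\zeta\|U(\cdot,\zeta)-\gamma\|_{H^6}+|\omega-\omega_0|=O(\varepsilon_*).$$
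*Its monodromy operator $M$ on $L^2(\Omega)$, over the period $T=2\pi/\omega$, has the algebraically simple eigenvalue $1$. The rest of the spectrum lies in a disc of radius less than $1$.*

Only $g\ell(q)$ has to be small here. The coupling $g$ itself may be arbitrarily large.

*Proof.* We let a sequence $\Sigma=(\Sigma_m)$ act as a multiplier on the Fourier modes $e^{im\xi}$. For $\Sigma\ge0$ define
$$\mathcal K_\Sigma=E\,[g(1-\Pi)+\Sigma\Pi],\qquad \mathcal R(\omega,\Sigma)=(1+\omega\partial+\mathcal K_\Sigma)^{-1}.$$
Put $\Sigma^k_m=g\ell(k+mq)$. Subadditivity gives
$$\left|\sqrt{\Sigma^k_m}-\sqrt{\Sigma^k_0}\right|\le|m|\sqrt\varepsilon. \tag{6}$$

**Step 1: existence.** The profile equation is $\omega\partial U+\mathcal K_{\Sigma^0}U=F(U)+\zeta e$. We write it as
$$U-\mathcal R(\omega,\Sigma^0)\,(U+F(U)+\zeta e)=0,\qquad\langle\Pi U-\gamma,\gamma'\rangle=0. \tag{7}$$

The nonzero symbols of $\mathcal R$ have the form $(1+i\omega m+\sigma)^{-1}$ with $\sigma\ge0$. So $\mathcal R$ and its first two $\omega$-derivatives are uniformly bounded on $H^j$ for $\omega$ near $\omega_0$. Suppose that
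$$0\le\Sigma_m\le\varepsilon'(1+m^2). \tag{8}$$
Then $\mathcal R(\omega,\Sigma)-\mathcal R(\omega,0)$ and its $\omega$-derivative have norm $O(\varepsilon')$. Indeed, their symbols are bounded by $\Sigma_m/|1+i\omega m|^2$ and $2|m|\Sigma_m/|1+i\omega m|^3$.

By (6), the sequence $\Sigma^0$ satisfies (8) with $\varepsilon'=\varepsilon$. Also $\mathcal R\,\zeta e=\zeta e/(1+g)$. Hence $(\gamma,\omega_0)$ solves (7) up to an error $O(\varepsilon_*)$.

Consider next the problem
$$(\omega_0\partial-J_0+\mathcal K_0)\rho+\nu\gamma'=f,\qquad\langle\Pi\rho,\gamma'\rangle=0$$
for a function $\rho$ and a scalar $\nu$. It is uniquely solvable, with bounds uniform in $g\ge g_0$. For $\Pi\rho$ and $\nu$, this is (A1) and the Fredholm alternative. For $(1-\Pi)\rho$, it is Lemma 2.

Up to $O(\varepsilon_*)$, the derivative of (7) at $(\gamma,\omega_0)$ is
$$(\rho,\nu)\mapsto\big(\rho-\mathcal R(\omega_0,0)[(1+J_0)\rho-\nu\gamma'],\ \langle\Pi\rho,\gamma'\rangle\big). \tag{9}$$
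Subtracting the right-hand side from $\rho$ reduces the inversion of (9) to the preceding problem. So (9) has a uniformly bounded inverse. The second derivatives of (7) are also uniformly bounded. The contraction mapping theorem in $C(\operatorname{supp}\mu;H^6)\times\mathbb R$ now gives $(U,\omega)$, the stated estimate, and continuity in $g$.

From now on, let $J=DF(U)$, let $U'=\partial U$, and let $\|\cdot\|_j$ be the norm of $L^2(\mu;H^j)$. Suppose that (8) holds and that $|s|+\varepsilon'+\varepsilon_*$ is small. For $j=0,2$, the problem
$$(s+\omega\partial-J+\mathcal K_\Sigma)\rho+\nu U'=f,\qquad\langle\Pi\rho,\gamma'\rangle=0 \tag{10}$$
then has a unique solution, and $\|\rho\|_j+|\nu|\le C\|f\|_j$. This is because multiplication by $\mathcal R(\omega,\Sigma)$ turns (10) into a small perturbation of (9).

**Step 2: reduction to slow modes.** The linearization of (3) is $\dot u=(J-gE)u+gE\mathcal Pu$. Its local part decays by Lemma 2, and $\mathcal P$ is compact. By Duhamel's formula, the essential spectral radius of $M$ is less than $1$. It remains to study eigenvalues $e^{sT}$ with $\operatorname{Re}s\ge0$. We may choose $|\operatorname{Im}s|\le\omega/2$.

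The corresponding Floquet solution has the expansion
$$u=e^{st}\sum_ke^{2\pi ik\cdot x}\,w_k(\omega t+2\pi qx_1,\zeta).$$
Some $w=w_k$ is nonzero, and it satisfies
$$(s+\omega\partial-J+\mathcal K_{\Sigma^k})w=0. \tag{11}$$
This is a heterogeneous continuum version of the master stability equation of [13].

We claim that $|s|+\Sigma^k_0\to0$ as $\theta\to0$, uniformly over all such solutions. Take any sequence of them with $\theta\to0$ and $\|w\|_0=1$.

Since $\mathcal K_\Sigma\ge0$, the numbers $s$ are bounded. Applying $1-\Pi$ to (11) and using Lemma 2 gives $\|(1-\Pi)w\|_0=O(\varepsilon_*)$. Since $|s+i\omega m+\sigma|\ge\omega(|m|-\frac12)$ for real $\sigma$, the functions $\Pi w$ are bounded in $H^1$. Along a subsequence, therefore, $\Pi w\to w_\infty\ne0$ in $L^2$, $s\to s_\infty$, and $\Sigma^k_0\to\sigma\in[0,\infty]$. By (6), $\Sigma^k_m\to\sigma$ for every fixed $m$.

If $\sigma=\infty$, every Fourier coefficient of the voltage component of $w_\infty$ vanishes. The gating rows of (11), together with (2), then give $\operatorname{Re}s_\infty\le-\kappa$. This is impossible.

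If $\sigma<\infty$, then $(s_\infty+\omega_0\partial-J_0+\sigma E)w_\infty=0$. Now (A2) forces $\sigma=0$, and (A1) forces $s_\infty=0$. The claim follows.

By (6), $\Sigma^k$ therefore satisfies (8) with a small $\varepsilon'$. So (10) applies with $\Sigma=\Sigma^k$.

**Step 3: the mode $k=0$.** Differentiating the profile equation gives $(\omega\partial-J+\mathcal K_{\Sigma^0})U'=0$. Write $w=c_1U'+\rho$ with $\langle\Pi\rho,\gamma'\rangle=0$. Then (11) is (10) with $f=0$ and $\nu=c_1s$. Hence $\rho=0$ and $s=0$.

A generalized eigenvector of $M$ for the eigenvalue $1$ would similarly give a solution of (10) with $f=0$, $s=0$ and $\nu\ne0$. So there is none.

**Step 4: the modes $k\ne0$.** Define a reference sequence $\Sigma^*$ and a number $\sigma_k>0$ by
$$\Sigma^*_m=a(mq)+gp,\quad\sigma_k=a(k)\qquad\text{if }q\ge1,$$
$$\Sigma^*_m=0,\quad\sigma_k=g\ell(k)\qquad\text{if }q=0.$$
The sequence $\Sigma^*$ is even and satisfies (8) with $\varepsilon'=\varepsilon$. It agrees with $\Sigma^0$ for $m\ne0$. Since $U'$ has zero mean in $\xi$, the operator $\mathcal L_*=\omega\partial-J+\mathcal K_{\Sigma^*}$ annihilates $U'$.

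Put $\chi=\Sigma^k-\Sigma^*$ and $\|\chi\|=\sup_m|\chi_m|/(1+m^2)$. We claim that
$$\|\chi\|\le C(\sigma_k+\sqrt{\sigma_k\varepsilon}),\qquad \tfrac12(\chi_m+\chi_{-m})=\sigma_k\,[1+O(\theta(1+m^2))]. \tag{12}$$
For $q=0$ this is immediate, since $\chi_m=\sigma_k$. For $q\ge1$,
$$\chi_m=a(k+mq)-a(mq)-gp\,\mathbf 1_{\{k+mq=0\}}.$$
The last term occurs only when $|k|\ge q$, and then $gp\le C\theta a(k)$ by (4) and (5). Subadditivity bounds the other two terms by $a(k)+2|m|\sqrt{a(k)\varepsilon}$. Their even part equals
$$g(1-p)\int K(x)(1-\cos2\pi k\cdot x)\cos(2\pi mqx_1)\,dx=a(k)\,[1+O((mrq)^2)].$$
This proves (12).

Again write $w=c_1U'+\rho$. Uniqueness in (10) excludes $c_1=0$, so we take $c_1=1$. Equation (11) becomes (10) with $\nu=s$ and $f=-\chi E\Pi U'$. Therefore $\|\rho\|_2+|s|\le C\|\chi\|$, and
$$\mathcal L_*\rho+sU'=-\chi E\Pi U'+f_1,\qquad f_1=-s\rho-\chi E\Pi\rho,\qquad\|f_1\|_0\le C\|\chi\|^2.$$

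Let $\mathcal N(f)$ be the value of $\nu$ in (10) for $s=0$ and $\Sigma=\Sigma^*$. This is a bounded linear functional, and it is real on real functions because $\Sigma^*$ is even. We have shown that
$$s=-\mathcal N(\chi E\Pi U')+O(\|\chi\|^2).$$

The odd part of $\chi$ maps real functions to imaginary ones, so it does not contribute to the real part of the first term. This exact cancellation is essential, since the odd part can be much larger than $\sigma_k$.

Let $Z$ be the periodic solution of the equation adjoint to $\omega_0\partial u=J_0u$, normalized by $\langle Z,\gamma'\rangle=1$. Apply $\Pi$ to (10), pair with $Z$, and move the multipliers onto the smooth function $Z$. This gives
$$\mathcal N(f)=\langle Z,\Pi f\rangle+O(\varepsilon_*\|f\|_0).$$
First-order perturbation of a simple Floquet exponent gives $\Lambda'(0)=-\langle Z,E\gamma'\rangle$. Combining these facts with (12), we obtain
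$$\operatorname{Re}s=\sigma_k\,[\Lambda'(0)+O(\theta+\sigma_k)].$$
By Step 2, $\sigma_k\le\Sigma_0^k$ is small. The right side is therefore negative for small $\theta$, which contradicts $\operatorname{Re}s\ge0$. ∎

### 3.3 Return to the finite network

The next step is related to the persistence of graphon equilibria proved in [19]. We use two norms, because $P-\mathcal P$ need not be small as an operator on $L^\infty$.

**Proposition 2.** *Let $g$ range over a compact interval on which Proposition 1 applies. With probability tending to one, (1) has an exponentially stable periodic orbit that depends continuously on $g$. Over its period, it follows $X_*$ and $\dot X_*$ to within $o(1)$ in the supremum norm. Its basin contains a supremum-norm neighbourhood of $X_*$ whose radius is independent of $N$ and $g$.*

*Proof.* By Proposition 1, $M^n$ converges in norm to a projection $u\mapsto\psi(u)\dot X_*(0)$, where $\psi(\dot X_*(0))=1$. Let $Q$ be the complementary projection. Fix $n$ so large that $\|QM^n\|\le1/4$ and the propagator of $\dot u=(J-gE)u$ over time $nT$ has supremum norm at most $1/8$. Below, $C'$ denotes constants independent of $N$ and of the small radii $\delta_2\le\delta_\infty$.

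Let $\mathcal D$ be the compact convex set of step functions $X$ with
$$\psi(X-X_*(0))=0,\qquad\|X-X_*(0)\|_2\le\delta_2,\qquad\|X-X_*(0)\|_\infty\le\delta_\infty.$$
It contains a point $X^c$ with $\|X^c-X_*(0)\|_\infty=o(1)$. To find one, take cell averages of $X_*(t)$ and adjust $t$ by the intermediate value theorem.

For a solution starting in $\mathcal D$, Lemma 1(b) shows that $u=X-X_*$ satisfies, pointwise,
$$\dot u=(J-gE)u+gEPu+O(|u|^2)+o(1).$$
On $[0,nT+1]$, Gronwall's inequality gives $\|u\|_2\le C'\delta_2+o(1)$ and $\|u\|_\infty\le C'\delta_\infty+o(1)$. The same bounds hold for $\dot u$. The solution therefore returns transversally to the section $\psi(X-X_*(0))=0$, at a time within $C'\delta_2+o(1)$ of $nT$. Call the return map $\mathcal T$.

Variation of constants for the local part, together with the bound on $\|P\|_{2\to\infty}$, gives
$$\|\mathcal TX-X_*(0)\|_\infty\le\tfrac18\|X-X_*(0)\|_\infty+C'\big(\|X-X_*(0)\|_2+\|X-X_*(0)\|_\infty^2\big)+o(1). \tag{13}$$

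The generators of the two linearized flows differ on $L^2$ by at most $C'\delta_\infty+o(1)$, by Lemma 1(a). Hence $\|D\mathcal T-QM^n\|_{2\to2}\le C'\delta_\infty+o(1)$ on tangent vectors to the section.

Choose $\delta_\infty$ small, and then $\delta_2$ much smaller. Then $\mathcal T$ is $\frac12$-Lipschitz in $L^2$ on $\mathcal D$, and it moves $X^c$ by $o(1)$. With (13), this shows that $\mathcal T\mathcal D\subset\mathcal D$.

The unique fixed point gives an exponentially stable periodic orbit. It is $o(1)$-close to $X_*(0)$ in $L^2$, and then in $L^\infty$ by (13). A fixed neighbourhood of the wave flows into $\mathcal D$ in bounded time, so it lies in the basin.

All choices are uniform in $g$, because $X_*$, $M$ and $\psi$ are continuous on a compact interval. The fixed point is unique and nondegenerate, so the orbit is continuous in $g$. ∎

## 4. Results

### 4.1 Arbitrary networks

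The first theorem needs none of (A1)–(A3). It is a quantitative form of the energy argument of [6,7].

**Theorem 1.** *On any connected graph with $g\lambda_2\ge G$, every solution of (1) satisfies*
$$\limsup_{t\to\infty}\|X-\bar X\|\le C\left(\frac\Delta g+\|P\zeta\|\right).$$
*If $g\lambda_2>G$, then also*
$$\limsup_{t\to\infty}\|X-\bar X\|^2\le\frac{\Delta^2}{4\kappa(g\lambda_2-G)}.$$

*Proof.* Put $w=X-\bar X$. Then $F(X_i)-F(\bar X)=\hat J_iw_i$, where $\hat J_i$ is an average of $DF$ over a segment in $B$. By (2),
$$\tfrac12\tfrac d{dt}\|w\|^2\le-\kappa\|w\|^2-(g\lambda_2-G)\|w_v\|^2+\Delta\|w_v\|.$$
Maximizing the last two terms over $\|w_v\|$ gives the second bound.

For the first bound, put $u=w-(\zeta-\bar\zeta)e/g$. Since $\zeta-L\zeta=P\zeta$,
$$\tfrac12\tfrac d{dt}\|u\|^2=\langle\hat Jw,u\rangle+\langle P\zeta,u_v\rangle-g\langle Lu_v,u_v\rangle\le-\kappa\|u\|^2+\left(\frac{C\Delta}g+\|P\zeta\|\right)\|u\|.$$
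The bound follows because $\|w-u\|\le\Delta/g$. ∎

On ER and SF networks whose gap stays bounded below, the required coupling is independent of $N$. The theorem also applies to every realization of the lattices in [2], so the absence of synchronization there reflects the range of couplings examined. Their ring has $\lambda_2\approx0.017$, and $g=1$ corresponds to only $g\lambda_2\approx0.017$.

### 4.2 Regular and small-world networks

**Theorem 2.** *Assume (A1) and (A2). There are positive constants $c,C,r_0$ with the following property. Let $0<r\le r_0$ and $0\le p\le r_0$, and put*
$$\lambda_*=p+r^2,\qquad g_-=\max(g_0,C\Delta).$$
*Then $g_-<c/\lambda_*<C/\lambda_*$. Fix any $g_+>C/\lambda_*$. There is $\eta>0$, independent of $N$, such that the following statements hold with probability tending to one.*

*(i) For $g\in[g_-,g_+]$ there is an exponentially stable periodic orbit $\Gamma^0_g$, continuous in $g$, on which $R\ge1-C(\Delta/g)^2-o(1)$.*

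*(ii) For $g\in[g_-,c/\lambda_*]$ there is another exponentially stable periodic orbit $\Gamma^w_g$, continuous in $g$. On it all neurons spike at a common rate, but $R=o(1)$ and $S=\frac12+o(1)$.*

*(iii) For $g\in[c/\lambda_*,g_+]$, every solution that comes within root-mean-square distance $\eta$ of $\Gamma^0_g$ converges to $\Gamma^0_g$.*

*(iv) For $g\in[C/\lambda_*,g_+]$, every solution satisfies $\limsup_{t\to\infty}\|X-\bar X\|\le C\Delta/g+o(1)$. If (A3) also holds, Lebesgue-almost every solution converges to $\Gamma^0_g$.*

*Proof of (i) and (ii).* For (i), apply Propositions 1 and 2 with $q=0$.

For (ii), let $q$ be the least positive integer with $p\le\theta(rq)^2$. Then $(rq)^2\le2r^2+2p/\theta$, and so $\ell(q)\le C\lambda_*$ by (4). Thus (5) holds for $g\le c/\lambda_*$ when $c$ and $r_0$ are small, and both propositions apply. By decreasing $r_0$ we also ensure that $c/\lambda_*>\max(G,g_-)$.

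The threshold crossings of $\gamma$ are transversal, so they persist under small $C^1$ perturbations. Over a period of either orbit, therefore,
$$\phi_i(t)=\omega t+2\pi qx_{i,1}+\vartheta(\zeta_i)+o(1).$$
Here $\vartheta$ is continuous and differs from a constant by $O(\varepsilon_*)$. It follows that
$$R=\left|\int e^{2\pi iqx_1}dx\right|\left|\int e^{i\vartheta}d\mu\right|+o(1).$$
For $q\ge1$ the first factor vanishes. For $q=0$ the product is at least $1-C(\Delta/g)^2$.

*Proof of (iii).* Let $X_*$ be the continuum solution with $q=0$. Shift time so that $u=X-X_*$ has $\|u(0)\|_2\le2\eta$.

By Gronwall's inequality, $\|u(t)\|_2\le e^{C't}(2\eta+o(1))$, with $C'$ independent of $N$. Since $g\ge G$, inequality (2) gives, pointwise on $\Omega$,
$$\tfrac d{dt}|u|\le-\kappa|u|+g\|P\|_{2\to\infty}\|u\|_2+o(1).$$
Hence
$$\|u(t)\|_\infty\le e^{-\kappa t}\operatorname{diam}B+C'e^{C't}(\eta+o(1)).$$
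Choose $t$ large and then $\eta$ small. The solution then enters the basin given by Proposition 2.

*Proof of (iv).* Lemma 1(c) gives $g\lambda_2\ge G$ for a suitable $C$, so the first assertion follows from Theorem 1. Put $\varepsilon_1=\Delta/g+o(1)$, which is as small as we wish when $r_0$ is small.

The difference $u$ of two solutions satisfies $\dot u=\hat Ju-gELu$, where each $\hat J_i$ is an average of $DF$ over a segment in $B$. Write $u=\bar u+u^\perp$. Suppose that $\|\hat J-J_1(t)\|\le\varepsilon_2$ in root mean square, for a matrix $J_1(t)$ independent of $i$. Then (2) and the Cauchy–Schwarz inequality give
$$|\dot{\bar u}-J_1\bar u|\le\varepsilon_2\|u\|,\qquad\tfrac d{dt}\|u^\perp\|\le-\kappa\|u^\perp\|+\varepsilon_2|\bar u|. \tag{14}$$
Also $\|u(t)\|\le e^{Gt}\|u(0)\|$. We use (14) near the cycle and near the rest state.

*Near the cycle.* We show that $\Gamma^0_g$ attracts a neighbourhood of radius $\eta_0$, where $\eta_0$ is independent of $r$, $p$, $g$ and $N$. Let $X(0)$ be at distance $d_0\le\eta_0$ from $\Gamma_g^0$. Let $X^0(t)$ be the solution on $\Gamma_g^0$ starting at a nearest point, and put $u=X-X^0$.

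On any fixed interval $[0,t_0]$, the functions $X^0$ and $\dot X^0$ are within $O(\varepsilon_1)$ of a time shift $\tilde\gamma$ of the single-neuron cycle and of its derivative. So (14) holds with $J_1=DF(\tilde\gamma)$ and $\varepsilon_2=O(\varepsilon_1+\eta_0)$. By (A1), a large fixed $t_0$ gives a number $\tau=O(d_0)$ with
$$\|u(t_0)-\tau\dot{\tilde\gamma}(t_0)\|\le d_0/4+C(\varepsilon_1+\eta_0)d_0.$$
Moreover,
$$X^0(t_0+\tau)-X^0(t_0)=\tau\dot{\tilde\gamma}(t_0)+O(|\tau|(\varepsilon_1+|\tau|)).$$
For small $\eta_0$ and $\varepsilon_1$, the distance to $\Gamma^0_g$ is therefore halved in time $t_0$. Iteration gives convergence.

*Near the rest state.* Let $\mathcal S$ be the closed set of states whose solutions stay within distance $\delta$ of $X_e$ for all $t\ge0$. For two such solutions, (14) holds with $J_1=DF(X_e)$ and $\varepsilon_2=O(\delta)$.

Split $\bar u=u^++u^-$ along the eigenvalues of $J_1$ with positive and nonpositive real part. In adapted norms, put $n_+=|u^+|$ and $n_-=|u^-|+\|u^\perp\|$. For some $\kappa_1>0$,
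$$\dot n_+\ge2\kappa_1n_+-C\delta(n_++n_-),\qquad\dot n_-\le\kappa_1n_-+C\delta(n_++n_-).$$
For a small fixed $\delta$, the cone $n_+\ge n_-$ is invariant, and $n_+$ grows exponentially in it. But $u$ is bounded. Hence $\mathcal S$ meets each line in a spatially uniform unstable direction at most once. By Fubini's theorem $\mathcal S$ is a null set, and so is the set of states that eventually enter it.

*All other solutions.* By Theorem 1 and Lemma 1(c), the mean eventually satisfies $\dot{\bar X}=F(\bar X)+O(\varepsilon_1)$. Let $\mathcal A$ be the maximal invariant set of the single neuron in $B$. It attracts $B$ uniformly. By Gronwall's inequality on a fixed time interval, $\bar X$ eventually stays in any prescribed neighbourhood of $\mathcal A$, provided $\varepsilon_1$ is small.

By (A3), the compact set $\mathcal A\cap\{|X-X_e|\ge\delta/4\}$ lies in the basin of $\gamma$. The single-neuron flow therefore carries a neighbourhood of this set to within $\eta_0/4$ of $\gamma$ in a fixed time.

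A solution that never enters $\mathcal S$ has $\|X-X_e\|>\delta$ at arbitrarily late times. For small $\varepsilon_1$, its mean then lies in that neighbourhood. A fixed time later, the solution is within $\eta_0$ of $\Gamma^0_g$, and so it converges to $\Gamma^0_g$. ∎

### 4.3 The jump and the hysteresis loop

Assume (A1)–(A3), and vary $g$ quasi-statically, as in [2].

A forward sweep started on $\Gamma^w_g$, with small enough steps, keeps $S=\frac12+o(1)$ up to $g=c/\lambda_*$. By (iv), it lies on $\Gamma^0_g$ once $g\ge C/\lambda_*$, apart from a null set of exceptional states.

Between these couplings, (iii) shows that the asymptotic distance to $\Gamma^0_g$ is either zero or at least $\eta$. At some step this distance must therefore fall from at least $\eta$ to zero, however small the steps and however large $N$. Secondary bifurcations of the wave cannot remove this jump.

By (i), the backward sweep stays synchronized down to $g_-$. The hysteresis loop thus contains $[g_-,c/\lambda_*]$, and its upper end $g_f$ satisfies
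$$\frac{c}{p+r^2}\le g_f\le\frac{C}{p+r^2}.$$

In particular, $g_f\asymp(N/z)^2$ on a ring and $g_f\asymp N/z$ on a square lattice. When $p\gg r^2$, the law becomes $g_f\asymp1/p$. Lattices and small-world networks share the same mechanism, and shortcuts move the transition to smaller couplings.

### 4.4 A neuron for which the assumptions are proved

The proofs used only the smoothness of $F$, an absorbing box, inequality (2), and (A1)–(A3). We verify all of these for the FitzHugh–Nagumo neuron
$$\dot v=b\,(v-v^3/3)-y,\qquad\dot y=v-by/2,$$
with $b>0$ small and spike threshold $v=0$.

For all large $V$, the network field points into the product of the rectangles $|v|\le V$, $|y|\le3V/b$. This gives the absorbing box. Inequality (2) holds with $G=3b/2$ and $\kappa=b/2$.

Eliminating $y$ gives
$$\ddot v+b\,(v^2-\tfrac12)\dot v+(1-\tfrac12b^2)v+\tfrac16b^2v^3=0.$$
The origin is linearly unstable. By Liénard's theorem [20], there is a unique limit cycle, and it attracts every other solution. This is (A3).

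Put $v+iy=\mathsf Ae^{it}$. Averaging [20] gives
$$\dot{\mathsf A}=b\,\mathsf A\,(\tfrac14-\tfrac18|\mathsf A|^2).$$
The cycle is therefore hyperbolic and close to the circle of radius $\sqrt2$. This is (A1).

For $\sigma=bs$ with $0\le s\le3/2$, the term $-\sigma E$ averages to $-bs/2$ times the identity. The two Floquet exponents are
$$-bs/2+O(b^2)\qquad\text{and}\qquad-b(1+s)/2+O(b^2),$$
with errors uniform in $C^1$ with respect to $s$. Since $\Lambda(0)=0$ exactly, $\Lambda(\sigma)=-\sigma(\frac12+O(b))$ on this range. For $\sigma\ge3b/2$, inequality (2) gives $\Lambda(\sigma)\le-\kappa$. This is (A2).

For this neuron, Theorem 2 and the law for $g_f$ hold unconditionally.

## 5. Concluding remarks

The explosive transition seen in [2] has a general mechanism. A long wave feels the electrical coupling only through the product $g\ell(q)$, so it remains stable long after neighbouring neurons have become tightly locked. No such wave survives once $g\lambda_2$ is large. Since the synchronous orbit stays stable throughout, it can only be reached by a jump. The same argument applies to lattices, where [2] found no transition.

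The result has the following limits.

- For the HH neuron, Theorem 1 is unconditional, but Theorem 2 rests on (A1)–(A3), which we have not proved. They concern one four-dimensional neuron and do not involve the network. Some condition like (A2) is necessary: if $\Lambda(\sigma)>0$ for some $\sigma$, synchrony of identical neurons is unstable at $g=\sigma/\lambda_2$ on every graph [16].
- The constants are not explicit, and we do not determine which wave random initial data select. A wave whose winding number violates (5) may be lost earlier, so we do not predict the particular jump near $g=0.066$ in [2].
- The jump is measured by the root-mean-square distance to the synchronous orbit. We do not claim that $S$ passes from $1/2$ to nearly $1$ in a single step.
- Sparse graphs, chemical synapses, degree–frequency correlations and modular networks are not covered by Theorem 2.

A natural next problem is to decide whether $g_f\lambda_2$ has a limit as $r\to0$ with $p/r^2$ fixed.
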